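\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sinf}{\sigma_{\infty}}
\newcommand{\smax}{\hat{\sigma}_{\max}}

\begin{document}

\title{Concentration by Ricci Curvature and Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Paulin's concentration theorem for Markov chains with positive multi-step coarse Ricci curvature. The chain is conditioned on the deviation event, and the largest resulting shift in the mean of a $1$-Lipschitz function is shown to satisfy one linear inequality. This replaces the nonlinear recursions of the earlier proofs, and gives a Bernstein inequality with the optimal Gaussian constant. The same principle handles reversible chains with unbounded jumps, and MCMC empirical averages.
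\end{abstract}

\noindent\emph{AMS subject classifications:} 60E15, 60J05, 60J10.\\
\emph{Keywords:} Ricci curvature, Markov chain, concentration inequality, Wasserstein distance.

\section{Introduction}
Let $P$ be a Markov kernel on a metric space $(\Omega,d)$, with stationary distribution $\pi$. \citet{Paulin} introduced its multi-step coarse Ricci curvature
\[
\kappa_k:=1-\sup_{x\ne y}\frac{W_1(P^k_x,P^k_y)}{d(x,y)},
\]
where $P_x^k$ is the law of the chain after $k$ steps from $x$, and $W_1$ is the Wasserstein distance. The case $k=1$ is the curvature of \citet{Ollivier}.

The main result of \citet{Paulin} is that Lipschitz functions concentrate under $\pi$ as soon as $\kappa_K>0$ for some $K$. In its general form (Theorem 3.17 there; we use the arXiv numbering), the chain need not be reversible, the variance of a step from $x$ is bounded by a Lipschitz function $S(x)$, and the Gaussian part of the tail depends on the mean $\pi(S)$, not on $\sup S$. Theorems 3.16 and 3.15 there are variants for constant $S$ and for reversible chains.

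The difficulty comes from the dependence of $S$ on the state. The known proof bounds $P^k\e^{\lambda f}$ by $\e^{\lambda f_k}$, where $f_{k+1}$ is $Pf_k$ plus a multiple of $S$ that depends nonlinearly on the Lipschitz constant $\|f_k\|$. These constants obey a quadratic convolution inequality, which is solved by passing to blocks of $K$ steps and constructing two majorising sequences.

Our proof has no such recursion. Suppose that the event $f(X_0)\ge\pi(f)+t$ has probability $\e^{-u}$ for the stationary chain, and condition on it. Let $w\ge t$ be the largest shift that this causes in the mean of any $1$-Lipschitz function, at any time. Since $S$ is Lipschitz too, its mean shifts by at most $\|S\|w$. The usual exponential supermartingale then gives
\begin{equation}\label{eqkey}
\lambda w\le u+\Phi(\lambda)\bigl(\pi(S)+\|S\|w\bigr),
\end{equation}
with an explicit function $\Phi$, and solving for $u$ finishes the proof. Thus the tail at level $t$ can be bounded as if $S$ were the constant $\pi(S)+\|S\|t$. We recover all three of the above theorems with their stated constants, without quoting any concentration inequality.

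The paper is arranged as follows. Section \ref{SecPre} fixes the notation, and Section \ref{SecRes} states our inequalities. In Section \ref{SecApp}, we obtain Paulin's bounds from them by choosing the parameters. The proofs are in Section \ref{SecProofs}. The main one consists of Lemma \ref{lem} and the argument that follows it.

We close with the origin of the ingredients, and the closest earlier work. The recursion described above goes back to Theorem 33 of \citet{Ollivier}, and was adapted to empirical averages by \citet{JO}. When the one-step bound is uniform in the state, short proofs are already known, and we claim no gain in that case: see Proposition 2.10 of \citet{DGW}, \citet{ELL}, and Paulin's proof of his Theorem 3.16. The martingale arguments of \citet{Luczak} and \citet{BBL} use bounds that are uniform on the state space, or on a good subset of it. Our supermartingale is that of \citet{Freedman}. Conditioning on an event and measuring the effect in Wasserstein distance is the idea of \citet{Marton}. The second proof in \citet{ELL}, which reweights the law of the path by a function of its endpoint, is the nearest in spirit to ours. For reversible chains we start from the exchangeable pair computation of \citet{Chatterjee}; compare also Lemma 5.1 of \citet{FS}. Self-bounding arguments are familiar when the variance term is dominated by an affine function of $f$ itself, as in \citet{Chatterjee}. The step that we add is the supremum over all functions and all times, which closes the estimate although $S$ is unrelated to $f$.

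\section{Preliminaries}\label{SecPre}
Throughout, $(\Omega,d)$ is a Polish metric space with at least two points, and $P$ is a Markov kernel on it with a stationary distribution $\pi$. We write $\nu(g):=\int g\,\mathrm{d}\nu$ and $Pg(x):=P_x(g)$, and $\|g\|$ always denotes the Lipschitz constant of $g$. For probability measures with finite first moments, the Kantorovich--Rubinstein formula \citep[Chapter 5]{Villani} reads
\[
W_1(\nu,\nu')=\sup\{\nu(g)-\nu'(g):\|g\|\le1\}.
\]

\begin{assumption}[Standing assumptions]\label{ass}
Every $P_x$ has a finite first moment, $\kappa_1>-\infty$, and $\kappa_K>0$ for some integer $K\ge1$.
\end{assumption}
The first condition is also assumed in \citet{Paulin}. The other two hold whenever the curvature constants in his concentration bounds are finite.

\subsection{Ricci curvature}
\begin{definition}[Curvature constants]
Let $a_k:=1-\kappa_k$ for $k\ge0$, and
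\[
A:=\sum_{k\ge0}a_k,\qquad B:=\sum_{k\ge0}a_k^2,\qquad M:=\sup_{k\ge0}a_k,\qquad \bar A:=\frac{KM}{\kappa_K}.
\]
\end{definition}
By Assumption \ref{ass}, $P$ preserves the class of Lipschitz functions, and by duality $a_k$ is the best constant in $\|P^kg\|\le a_k\|g\|$. Hence $a_0=1$ and $a_{k+l}\le a_ka_l$, so that $1\le M<\infty$ and
\begin{equation}\label{eqak}
a_k\le M(1-\kappa_K)^{\lfloor k/K\rfloor},\qquad A\le\frac{1}{\kappa_K}\sum_{i<K}a_i\le\bar A,\qquad B\le M\bar A.
\end{equation}

The eccentricity $E(x):=\int d(x,y)\,\pi(\mathrm{d}y)$ is finite. Indeed, if $g$ is bounded and $\|g\|\le1$, then $P^ng(x)-\pi(g)=\int(P^ng(x)-P^ng(y))\,\pi(\mathrm{d}y)\to0$ by bounded convergence. So
\[
\pi(g)-g(x)=\sum_{k\ge0}\bigl(P^{k+1}g-P^kg\bigr)(x)\le A\int d(x,y)\,P_x(\mathrm{d}y),
\]
and we can take $g=\min(d(x,\cdot),R)$ and let $R\to\infty$. It follows that all Lipschitz functions $g$, including $E$, are $\pi$-integrable, and that
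\begin{equation}\label{eqconv}
|P^ng(x)-\pi(g)|\le a_n\|g\|E(x)\qquad\text{for }n\ge0.
\end{equation}

\subsection{Step size}
\begin{definition}[Local variance and granularity]
Let
\[
v(x):=\sup_{\|g\|\le1}\Var_{P_x}(g),\qquad \sinf:=\frac12\sup_x\mathrm{diam}\,\mathrm{Supp}\,P_x.
\]
\end{definition}
In \citet{Paulin}, $v(x)$ is written as $\sigma^2(x)/n(x)$, and $A$ as $\kappa_\Sigma^c$. When $\sinf<\infty$, we use the increasing convex function
\[
\varphi(r):=\sum_{m\ge2}\frac{(2\sinf)^{m-2}r^m}{m!},\qquad r\ge0.
\]
From $m!\ge2(m-2)!$ and $m!\ge2\cdot3^{m-2}$ we get
\begin{equation}\label{eqphi}
\varphi(r)\le\frac{r^2}{2}\e^{2\sinf r},\qquad\text{and}\qquad \varphi(r)\le\frac{r^2}{2(1-2\sinf r/3)}\quad\text{if }2\sinf r<3.
\end{equation}

\section{Results}\label{SecRes}
We state bounds for the upper tail. Applying them to $-f$ as well gives two-sided bounds, with an extra factor of $2$.

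\subsection{Concentration bounds}
Our main result does not assume reversibility.

\begin{thm}[Concentration with state-dependent variance]\label{main}
Suppose that $\sinf<\infty$, and let $S\ge v$ be a Lipschitz function. Put $\Phi(\lambda):=\sum_{k\ge0}\varphi(\lambda a_k)$. Then for $\|f\|\le1$, $t>0$ and $\lambda\ge0$,
\begin{equation}\label{eqmain}
\pi\bigl(f-\pi(f)\ge t\bigr)\le\exp\Bigl(-\lambda t+\Phi(\lambda)\bigl(\pi(S)+\|S\|t\bigr)\Bigr).
\end{equation}
In particular,
\begin{equation}\label{eqbern}
\pi\bigl(f-\pi(f)\ge t\bigr)\le\exp\left(-\frac{t^2}{2B\bigl(\pi(S)+\|S\|t\bigr)+\frac43M\sinf t}\right).
\end{equation}
\end{thm}

\begin{remark}
The Gaussian constant $2B\pi(S)$ is at most one eighth of Paulin's (see Proposition \ref{propnonrev}(a)), and the factor $2$ cannot be lowered. To see this, take $\{0,1\}^m$ with the Hamming distance, and resample a uniformly chosen bit in each step. Then $a_k=(1-1/m)^k$, $\sinf\le1$, and $S\equiv1/2$ is admissible. So $B\pi(S)\sim m/4$, which is the variance of the asymptotically normal sum of the bits.
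\end{remark}

For reversible chains there is a bound of the same form, in which the jumps may be unbounded. Let $\rho(x,y):=\sum_{k\ge0}W_1(P_x^k,P_y^k)$. This is $\kappa_\Sigma^c(x,y)d(x,y)$ in Paulin's notation, and it is at most $A\,d(x,y)$.

\begin{thm}[Reversible chains]\label{rev}
Suppose that $P$ is reversible with respect to $\pi$, and let $V$ be a Lipschitz function such that
\begin{equation}\label{eqV}
\int\rho(x,y)\,d(x,y)\,P_x(\mathrm{d}y)\le V(x)\qquad\text{for all }x\in\Omega.
\end{equation}
Then for $\|f\|\le1$ and $t>0$,
\[
\pi\bigl(f-\pi(f)\ge t\bigr)\le\exp\left(-\frac{t^2}{\pi(V)+\|V\|t}\right).
\]
\end{thm}

\subsection{MCMC empirical averages}
Start the chain from $X_0=x$, fix a burn-in time $t_0\ge0$ and a sample size $T\ge1$, and let
\[
Z:=\frac1T\sum_{i=t_0+1}^{t_0+T}f(X_i),\qquad \varepsilon:=\frac{A\,E(x)}{T}\Bigl(1-\frac{\kappa_K}{2}\Bigr)^{\lfloor t_0/K\rfloor}.
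\]

\begin{thm}[Empirical averages]\label{mcmc}
Suppose that $\sinf<\infty$, and let $S\ge v$ be a Lipschitz function. Let $\lambda>0$ be such that $c:=(T/A)\varphi(\lambda A/T)$ satisfies $4c\bar A\|S\|\le\lambda$. Then for $\|f\|\le1$ and $t>0$,
\[
\PP_x(Z-\E_xZ\ge t)\le\exp\Bigl(-\lambda t+cA\bigl(\pi(S)+\|S\|t\bigr)+4c\bar A\|S\|\varepsilon\Bigr).
\]
\end{thm}

\section{Applications}\label{SecApp}
Here we check that the above inequalities contain those of \citet{Paulin}, whose constants we assume to be finite. With $t_*:=D\lambda_*/2$, his Gaussian and exponential regimes are the two branches of
\begin{equation}\label{eqG}
G(t;D,\lambda_*):=\sup_{0\le\mu\le\lambda_*}\Bigl(\mu t-\frac{\mu^2D}{4}\Bigr)=
\begin{cases}
t^2/D,&0\le t\le t_*,\\
t_*^2/D+\lambda_*(t-t_*),&t>t_*.
\end{cases}
\end{equation}
(In the exponential branch of his Theorems 3.17 and 3.23, $t_{\max}$ is a misprint for the threshold $t'_{\max}$.) We write $S_{\max}:=\sup_xv(x)$, and $S\ge v$ denotes a Lipschitz function.

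\subsection{Bounds under the stationary distribution}
\begin{proposition}[Paulin's Theorems 3.17 and 3.16]\label{propnonrev}
For every Lipschitz $f$ and $t\ge0$, we have $\pi(|f-\pi(f)|\ge t)\le2\e^{-G(t;D,\lambda_*)}$ with either of the following choices:
\begin{align*}
\text{\rm(a)}\quad D&=\frac{16\|f\|^2\pi(S)KM^2}{\kappa_K-\kappa_K^2/4},&
\lambda_*&=\frac1{\|f\|}\min\Bigl(\frac{1}{6M\sinf},\frac{\kappa_K}{4KM^2\|S\|}\Bigr);\\
\text{\rm(b)}\quad D&=2\|f\|^2S_{\max}\sum_{k\ge0}a_k^2\,\e^{2a_k\|f\|/3},&
\lambda_*&=\frac1{3\sinf}.
\end{align*}
\end{proposition}
\begin{proof}
Let $0\le\mu\le\lambda_*$. It is enough to make the exponent in \eqref{eqmain} at most $-\mu t+\mu^2D/4$.

(a) By scaling, assume that $\|f\|=1$. By \eqref{eqak}, $16B\pi(S)\le D$ and $4\mu B\|S\|\le1$. By \eqref{eqphi}, $\Phi(2\mu)\le2\e^{2/3}\mu^2B\le4\mu^2B$. So for $\lambda=2\mu$ the exponent is at most $-2\mu t+\mu^2D/4+\mu t$.

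(b) Apply \eqref{eqmain} to $f/\|f\|$ at level $t/\|f\|$, with $S\equiv S_{\max}$ and $\lambda=\mu\|f\|$. By \eqref{eqphi}, $\Phi(\lambda)S_{\max}\le\mu^2D/4$.
\end{proof}

\begin{proposition}[Paulin's Theorem 3.15]
Let $P$ be reversible, and $\smax^2:=\sup_x\int d(x,y)^2P_x(\mathrm{d}y)$. For $\|f\|\le1$ and $t>0$,
\[
\pi(|f-\pi(f)|\ge t)\le2\exp\Bigl(-\frac{t^2}{A\smax^2}\Bigr).
\]
If $V$ is a Lipschitz function satisfying \eqref{eqV}, and $L:=8\pi(V)/(\|V\|^2A\smax^2)$, then also
\[
\pi(|f-\pi(f)|\ge t)\le2\exp\Bigl(-\frac{t^2}{4\pi(V)+4L^{-1/2}t}\Bigr).
\]
\end{proposition}
\begin{proof}
The first bound is Theorem \ref{rev} with $V\equiv A\smax^2$. It implies the second one when $\pi(V)>2A\smax^2$. Otherwise $4L^{-1/2}\ge\|V\|$, and the second bound follows from Theorem \ref{rev}.
\end{proof}

\subsection{Bounds for empirical averages}
Theorems 3.22 and 3.23 of \citet{Paulin} are printed for an arbitrary initial law, and need a correction. Take $\Omega=\R$, $P_x$ uniform on $\{x/2-1,x/2+1\}$, $f(x)=x$, $S\equiv1$, and start uniformly on $\{-R,R\}$. The printed bounds do not depend on $R$, and $\E Z=\pi(f)=0$, but $|Z|\to\infty$ as $R\to\infty$. We therefore start from a point $X_0=x$ and centre at $\E_xZ$, as in \citet{JO}. We place the change of regime at $D\lambda_*/2$, which is the value given by Paulin's proofs.

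\begin{proposition}[Paulin's Theorems 3.22 and 3.23, corrected]
For $\|f\|\le1$ and $t\ge0$, we have $\PP_x(|Z-\E_xZ|\ge t)\le2\e^{-G(t;D,\lambda_*)}$ with either of the following choices:
\begin{align*}
\text{\rm(a)}\quad D&=\frac{2\e^{1/6}A^2S_{\max}}{T},&\lambda_*&=\frac{T}{12\bar A\sinf};\\
\text{\rm(b)}\quad D&=\frac{64\bar A^2}{T}\bigl(\pi(S)+\|S\|\varepsilon\bigr),&
\lambda_*&=\frac{T}{4\bar A}\min\Bigl(\frac1{3\sinf},\frac1{4M\bar A\|S\|}\Bigr).
\end{align*}
\end{proposition}
\begin{remark}
The values of $\lambda_*$ are Paulin's, with $T=N-t_0$. The values of $D$ are no larger than his, because $A\le\bar A$ and $A^2\le K\kappa_K^{-2}\sum_{i<K}a_i^2$ by \eqref{eqak} and the Cauchy--Schwarz inequality.
\end{remark}
\begin{proof}
Let $0<\mu\le\lambda_*$, and use Theorem \ref{mcmc} with \eqref{eqphi}. For (a), take $S\equiv S_{\max}$ and $\lambda=\mu$; then $cAS_{\max}\le\mu^2D/4$. For (b), take $\lambda=2\mu$. Then $c\le4\mu^2\bar A/T$, so $4c\bar A\|S\|\le\mu$, and the exponent is at most $-2\mu t+\mu t+\mu^2D/4$.
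\end{proof}

\section{Proofs of concentration results}\label{SecProofs}
We first record what conditioning can do to a sum of martingale increments. We then treat the stationary distribution, and finally the empirical averages.

\subsection{Conditioning on an event}
We write $\E_H$ for the conditional expectation given an event $H$. Our chains are either stationary or started from a point, so Lipschitz functions of their states are integrable.

\begin{lemma}[Cost of conditioning]\label{lem}
Let $\sinf<\infty$, and let $S\ge v$ and $g_1,\dots,g_n$ be Lipschitz functions. If $\PP(H)=\e^{-u}>0$, then
\[
\E_H\sum_{i=1}^n\bigl(g_i(X_i)-Pg_i(X_{i-1})\bigr)\le u+\sum_{i=1}^n\varphi(\|g_i\|)\,\E_HS(X_{i-1}).
\]
\end{lemma}
\begin{proof}
Given $X_0,\dots,X_{i-1}$, the increment $\xi_i:=g_i(X_i)-Pg_i(X_{i-1})$ has mean zero, variance at most $\|g_i\|^2S(X_{i-1})$, and absolute value at most $2\sinf\|g_i\|$. Put $s_i:=\varphi(\|g_i\|)S(X_{i-1})$. Expanding the exponential gives $\E(\e^{\xi_i}\mid X_0,\dots,X_{i-1})\le1+s_i\le\e^{s_i}$. Hence $Y:=\sum_i(\xi_i-s_i)$ satisfies $\E\e^Y\le1$, and by Jensen's inequality $\E_HY\le\log\E_H\e^Y\le u$.
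\end{proof}

\subsection{Concentration under the stationary distribution}
\begin{proof}[Proof of Theorem \ref{main}]
Let $(X_j)_{j\in\ZZ}$ be the stationary chain, and $H:=\{f(X_0)-\pi(f)\ge t\}$. We may assume that $\PP(H)=\e^{-u}>0$ and $\lambda>\Phi(\lambda)\|S\|$, since otherwise \eqref{eqmain} is trivial. Define
\[
w:=\sup\bigl\{\E_Hg(X_j)-\pi(g):\ j\in\ZZ,\ \|g\|\le1\bigr\}.
\]
Then $t\le w\le\e^u\pi(E)<\infty$ by \eqref{eqconv} with $n=0$, and $\E_HS(X_j)\le\pi(S)+\|S\|w$ for every $j$.

Fix $j$, and $g$ with $\|g\|\le1$. Apply Lemma \ref{lem} to $X_{j-n},\dots,X_j$, using the function $\lambda P^kg$ at time $j-k$, for $0\le k<n$. The sum telescopes, and $\|\lambda P^kg\|\le\lambda a_k$, so
\[
\lambda\,\E_H\bigl(g(X_j)-P^ng(X_{j-n})\bigr)\le u+\Phi(\lambda)\bigl(\pi(S)+\|S\|w\bigr).
\]
By \eqref{eqconv}, $\E_H|P^ng(X_{j-n})-\pi(g)|\le\e^ua_n\pi(E)\to0$. Letting $n\to\infty$ and taking the supremum over $j$ and $g$, we obtain \eqref{eqkey}. Therefore
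\[
u\ge\bigl(\lambda-\Phi(\lambda)\|S\|\bigr)w-\Phi(\lambda)\pi(S)\ge\bigl(\lambda-\Phi(\lambda)\|S\|\bigr)t-\Phi(\lambda)\pi(S),
\]
which is \eqref{eqmain}.

For \eqref{eqbern}, put $s:=B(\pi(S)+\|S\|t)$ and $\beta:=2M\sinf/3$. We may assume that $s>0$, by adding an arbitrarily small constant to $S$. Choose $\lambda=t/(s+\beta t)$, and use $\Phi(\lambda)\le B\lambda^2/(2(1-\beta\lambda))$ from \eqref{eqphi}. The exponent in \eqref{eqmain} is then at most $-\lambda t/2$.
\end{proof}

In the reversible case, an exponential weight takes the place of the conditioning.

\begin{proof}[Proof of Theorem \ref{rev}]
We may again assume that $\pi(V)>0$. Suppose first that $f$ is bounded. For $\lambda\ge0$ with $\lambda\|V\|<2$, define
\[
h:=\frac{\e^{\lambda f}}{\pi(\e^{\lambda f})},\qquad w:=\sup\{\pi(hg)-\pi(g):\|g\|\le1\}\le\pi(hE)<\infty.
\]
Since $|\e^a-\e^b|\le|a-b|(\e^a+\e^b)/2$, we have $|h(x)-h(y)|\le\lambda d(x,y)(h(x)+h(y))/2$. The stationary pair $(X_0,X_1)$ is exchangeable, and $\pi(hP^ng)\to\pi(g)$ by \eqref{eqconv}. So for $\|g\|\le1$,
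\begin{align*}
\pi(hg)-\pi(g)&=\sum_{k\ge0}\pi\bigl(h\,(P^kg-P^{k+1}g)\bigr)\\
&=\frac12\sum_{k\ge0}\E\bigl[(h(X_0)-h(X_1))(P^kg(X_0)-P^kg(X_1))\bigr]\\
&\le\frac\lambda4\,\E\bigl[(h(X_0)+h(X_1))\,d(X_0,X_1)\,\rho(X_0,X_1)\bigr]\le\frac\lambda2\,\pi(hV).
\end{align*}
Thus $w\le\frac\lambda2(\pi(V)+\|V\|w)$, and
\[
\frac{\mathrm{d}}{\mathrm{d}\lambda}\log\pi\bigl(\e^{\lambda(f-\pi(f))}\bigr)=\pi(hf)-\pi(f)\le w\le\frac{\lambda\pi(V)}{2-\lambda\|V\|}.
\]
Integration gives $\log\pi(\e^{\lambda(f-\pi(f))})\le\lambda^2\pi(V)/(4-2\lambda\|V\|)$. This extends to unbounded $f$ by truncating at $\pm R$ and using Fatou's lemma. Markov's inequality with $\lambda=2t/(\pi(V)+\|V\|t)$ completes the proof.
\end{proof}

\subsection{Concentration of MCMC empirical averages}
We repeat the proof of Theorem \ref{main} with windows of length $T$ in place of single times, keeping track of the effect of the starting point.

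\begin{proof}[Proof of Theorem \ref{mcmc}]
Let $H:=\{Z-\E_xZ\ge t\}$, and assume that $\PP_x(H)=\e^{-u}>0$. Put $N:=t_0+T$. For all integers $n\le N$, let $I_n:=\{j\ge0:n-T<j\le n\}$, and
\[
Z_n(g):=\frac1T\sum_{j\in I_n}g(X_j),\qquad w_n:=\sup_{\|g\|\le1}\bigl(\E_HZ_n(g)-\E_xZ_n(g)\bigr).
\]
Each $w_n$ is finite, because $\E_xd(x,X_j)<\infty$. Moreover $w_N\ge t$, and $w_n=0$ for $n<0$.

For $\|g\|\le1$, telescoping gives
\[
Z_n(g)-\E_xZ_n(g)=\sum_{i=1}^n\bigl(g_i(X_i)-Pg_i(X_{i-1})\bigr),\qquad g_i:=\frac1T\sum_{j\in I_n,\,j\ge i}P^{j-i}g.
\]
Here $\|g_i\|\le b_i:=\frac1T\sum_{j\in I_n,\,j\ge i}a_{j-i}\le A/T$, so $\varphi(\lambda b_i)\le cb_i$ by convexity. Collecting the terms with $j-i=k$ shows that $\sum_{i=1}^nb_iS(X_{i-1})=\sum_{k\ge0}a_kZ_{n-k-1}(S)$. Lemma \ref{lem}, applied to the functions $\lambda g_i$, now yields
\begin{equation}\label{eqwn}
\lambda w_n\le u+c\sum_{k\ge0}a_k\,\E_HZ_{n-k-1}(S)\qquad\text{for all }n\le N.
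\end{equation}

Let $\theta:=1-\kappa_K/2$ and $\varepsilon_n:=(AE(x)/T)\,\theta^{\lfloor(n-T)/K\rfloor}$, so that $\varepsilon_N=\varepsilon$. By submultiplicativity, $\sum_{j\ge mK}a_j\le\theta^mA$ for $m\ge0$. Hence $\sum_{j\in I_n}a_j\le\theta^{\lfloor(n-T)/K\rfloor}A$ (trivially so if $n<T$), and \eqref{eqconv} gives $\E_xZ_n(S)\le\pi(S)+\|S\|\varepsilon_n$. Also $\varepsilon_{n-k-1}\le\theta^{-\lfloor k/K\rfloor-1}\varepsilon_n$, so by \eqref{eqak},
\begin{equation}\label{eqeps}
\sum_{k\ge0}a_k\varepsilon_{n-k-1}\le\varepsilon_nKM\sum_{m\ge0}(1-\kappa_K)^m\theta^{-m-1}=2\bar A\varepsilon_n.
\end{equation}

Now put $\eta:=4c\bar A\|S\|/\lambda\le1$ and $w:=\sup_{n\le N}(w_n-\eta\varepsilon_n)$, so that $t-\eta\varepsilon\le w<\infty$. For every $n\le N$,
\[
\E_HZ_n(S)\le\E_xZ_n(S)+\|S\|w_n\le\pi(S)+\|S\|w+2\|S\|\varepsilon_n.
\]
Inserting this in \eqref{eqwn} and using \eqref{eqeps}, we get $\lambda w_n\le u+cA(\pi(S)+\|S\|w)+\lambda\eta\varepsilon_n$. Thus
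\[
\lambda w\le u+cA\bigl(\pi(S)+\|S\|w\bigr).
\]
Since $0\le\lambda-cA\|S\|\le\lambda$ and $w\ge t-\eta\varepsilon$, we conclude that $u\ge\lambda t-cA(\pi(S)+\|S\|t)-\lambda\eta\varepsilon$, as claimed.
\end{proof}

\end{document}
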